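\documentclass[final,3p,times]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,enumerate,xspace,hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\Nb}{Nb}
\DeclareMathOperator{\code}{code}
\newcommand{\coNP}{\textsc{coNP}\xspace}
\newcommand{\NPpoly}{\textsc{NP}/\textrm{poly}\xspace}
\newcommand{\PSpace}{\textsc{PSpace}\xspace}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newdefinition{definition}[theorem]{Definition}
\newproof{pf}{Proof}
\journal{}

\begin{document}
\begin{frontmatter}

\title{Optimal Bounds on Universality for Partially Ordered NFAs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A nondeterministic finite automaton (NFA) is partially ordered, or a poNFA, if it has no cycles other than self-loops. Kr\"otzsch, Masopust, and Thomazo proved that universality of poNFAs is \PSpace-complete already over two letters. We give a sharp quantitative form of their theorem. For every $\eps>0$, an NFA with $n$ states and a description of $z$ bits can be turned in polynomial time into a poNFA with $(1+\eps)n+O(\log z)$ states, or into a binary poNFA with $(1+\eps)n+O(\sqrt z)$ states, that is universal exactly if the NFA is. Hence universality has the same exponential complexity for poNFAs as for all NFAs, without any hypothesis. The main tool is an algorithm that multiplies a Boolean vector by a Boolean matrix almost in place. Under the Strong Exponential Time Hypothesis, we also show that the base $2$ of the subset construction is optimal even for binary poNFAs that are complete, confluent, and have deterministic self-loops, a class for which universality is only \coNP-complete. Finally, the shortest word rejected by a binary poNFA with $n$ states has length $\Theta(2^n)$ in the worst case.
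\end{abstract}

\end{frontmatter}

\section{Introduction}

An automaton is \emph{universal} if it accepts every word over its alphabet. Deciding this property is \PSpace-complete for nondeterministic finite automata (NFAs)~\cite{MS72}. The subset construction decides it for $n$ states in time $2^n$, up to a polynomial factor, and it is natural to look for structural restrictions that allow something better.

One candidate is to forbid all cycles except self-loops, which gives the \emph{partially ordered NFAs} (poNFAs). Universality remains \PSpace-complete for poNFAs over growing alphabets by a classical construction~\cite{AHU74}, and Kr\"otzsch, Masopust, and Thomazo~\cite{KMT17} proved that two letters suffice. They also studied \emph{restricted} poNFAs (rpoNFAs), whose self-loops are deterministic. For these, the problem is \coNP-complete over every fixed non-unary alphabet and \PSpace-complete in general. Masopust and Kr\"otzsch~\cite{MK21} extended both results to complete and confluent rpoNFAs, called \emph{ptNFAs}.

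These reductions increase the number of states polynomially. They leave room for algorithms that are far faster on poNFAs than on NFAs. The quantitative lower bounds in the literature do not close this gap. Fernau and Krebs~\cite{FK17} excluded time $2^{o(n)}$ for NFAs under the Exponential Time Hypothesis. Balun, Masopust, and Osi\v{c}ka~\cite{BMO23} excluded time $2^{n/(2+\eps)}$ under the Strong Exponential Time Hypothesis (SETH). Their alphabet grows, and they asked whether the bound holds for a fixed one.

We show that a partial order does not change the exponent at all. Universality of an NFA with $n$ states and size $z$ reduces to universality of a poNFA with $(1+\eps)n+O(\log z)$ states, and of a binary poNFA with $(1+\eps)n+O(\sqrt z)$ states. The coefficient of $n$ in the first bound and the exponent of $z$ in the second are optimal under standard assumptions. Two difficulties arise. A poNFA has to simulate $s$ bits of memory with about $s$ states, although it can react only to the presence of a state and never to its absence. Moreover, the usual space-bounded algorithm for universality holds two subsets at a time, and so needs $2n$ bits. We remove this factor of two by computing the next subset almost in place, which may be of independent interest.

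We then turn to the smallest of the above classes. Unless SETH fails, universality of binary ptNFAs cannot be decided in time $O(2^{(1-\delta)n})$ for any $\delta>0$. Thus the drop from \PSpace to \coNP brings no gain in the base of the running time. This also answers the question of Balun et al.

Our last result concerns witnesses. Exponentially long shortest rejected words go back to Ellul et al.~\cite{EKSW05}, and the proof in~\cite{KMT17} gives binary poNFAs with witnesses of length $2^{n^{\Omega(1)}}$. For arbitrary NFAs, Ryzhikov~\cite{Ryz24} implemented binary counters that reach $2^n-1$ with $n$ letters and $2^{(n-2)/3}$ with two letters. We obtain $\Theta(2^n)$ with two letters and a partial order. Table~\ref{tab} compares the results.

\begin{table}[h]
\centering
\begin{tabular}{@{}lll@{}}
 & Earlier work & This paper\\\hline
States, NFA to poNFA & polynomial \cite{AHU74} & $(1+\eps)n+O(\log z)$ (Thm.~\ref{thm:red})\\
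States, NFA to binary poNFA & polynomial \cite{KMT17} & $(1+\eps)n+O(\sqrt z)$ (Thm.~\ref{thm:red})\\
Base of the time under SETH & $\ge\sqrt2$, growing alphabet \cite{BMO23} & $2$, binary ptNFAs (Thm.~\ref{thm:seth})\\
Shortest rejected word & $\ge2^{(n-2)/3}$, binary NFAs \cite{Ryz24} & $\Theta(2^n)$, binary poNFAs (Thm.~\ref{thm:word})
\end{tabular}
\caption{Bounds on universality for automata with $n$ states and size $z$}\label{tab}
\end{table}

\section{Preliminaries and Definitions}

Logarithms are binary, and $[k]=\{1,\dots,k\}$. An NFA has a set $Q$ of states, sets of initial and accepting states, and a transition function $q\cdot a\subseteq Q$, extended to sets and words as usual. A state is \emph{active} after a word if this word leads to it from an initial state. The \emph{size} of an NFA is the number of bits in a description that lists its states, letters, and transitions. An NFA is \emph{binary} if its alphabet is $\{a,b\}$.

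A \emph{poNFA} is an NFA whose states can be listed so that every transition is a self-loop or leads to a later state. It is an \emph{rpoNFA} if $q\in q\cdot x$ implies $q\cdot x=\{q\}$ for all states $q$ and letters $x$. An NFA is \emph{complete} if no set $q\cdot x$ is empty. It is \emph{confluent} if, for all letters $x,y$, possibly equal, and all $q'\in q\cdot x$ and $q''\in q\cdot y$, some word over $\{x,y\}$ leads from $q'$ and $q''$ to a common state. A \emph{ptNFA} is a complete and confluent rpoNFA.

Our Turing machines have a read-only input tape and one binary work tape with a fixed number of heads. Both tapes have endmarkers. A machine \emph{accepts $x$ with $s$ cells} if it has an accepting computation on $x$ when the work tape has length $s$. We assume $|x|\ge2$.

SETH~\cite{IP01} states that for every $\delta>0$ there is a $d$ such that satisfiability of $d$-CNF formulas with $v$ variables cannot be decided in time $O(2^{(1-\delta)v})$. We use two results about such formulas.

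\begin{lemma}[\cite{IPZ01}]\label{lem:sparse}
For all $d$ and $\eta>0$ there is a constant $C$ such that a $d$-CNF with $v$ variables can be rewritten, in time $2^{\eta v}v^{O(1)}$, as a disjunction of at most $2^{\eta v}$ $d$-CNFs over the same variables with at most $Cv$ clauses each.
\end{lemma}

\begin{lemma}[\cite{DvM14}]\label{lem:dvm}
Let $d\ge3$ and $\delta>0$. If satisfiability of $d$-CNFs with $v$ variables has a polynomial-time many-one reduction, to any language, with outputs of $O(v^{d-\delta})$ bits, then $\coNP\subseteq\NPpoly$.
\end{lemma}

\section{Partially Ordered NFAs}\label{sec:po}

This section proves our main result.

\begin{theorem}\label{thm:red}
For every $\eps>0$ there are polynomial-time algorithms that, given an NFA $\A$ with $n$ states and size $z$, construct
\begin{enumerate}[(i)]
\item a poNFA with at most $(1+\eps)n+O(\log z)$ states, and
\item a binary poNFA with at most $(1+\eps)n+O(\sqrt z)$ states,
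\end{enumerate}
each of which is universal if and only if $\A$ is universal.
\end{theorem}

The theorem follows from Corollary~\ref{cor:space} and Lemma~\ref{lem:inplace} below. As in~\cite{MS72,AHU74,KMT17}, our automata accept all words that fail to describe a successful computation. The computations are those of the following model.

\begin{definition}
A \emph{shift program} has \emph{cells} $1,\dots,N$, a partial function $\pi$ on the cells with $\pi(i)<i$, a set $X_0$ of initially occupied cells, and a directed multigraph with a start node and a final node. The edges $1,\dots,r$ of the graph are called \emph{instructions}. Instruction $j$ \emph{tests} a set $Z_j$ of cells and \emph{fills} a set $Y_j$.

A configuration consists of a node $q$ and a set $X$ of occupied cells. Instruction $j$ is \emph{enabled} if it leaves $q$ and $X\cap Z_j=\emptyset$. It then leads to its target node and to the set $\pi(X)\cup Y_j$. A \emph{run} is a sequence of instructions that can be executed from the start node and $X_0$. It is \emph{successful} if it ends in the final node.
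\end{definition}

A program can test that cells are empty, but not that they are occupied. If $\pi(i)=i-1$ for all $i\ge2$, we picture the cells as a \emph{ring} along which a head advances by one cell per step. An instruction then tests cells at fixed offsets from the head, empties the cell under the head, and fills cells at fixed offsets, possibly including the one just emptied.

\begin{lemma}\label{lem:aut}
From a shift program with $N$ cells and $r\ge2$ instructions one can construct in polynomial time
\begin{enumerate}[(i)]
\item a poNFA over $[r]$ with $N+O(\log r)$ states that rejects exactly the successful runs, and
\item a binary poNFA with $N+2r+5$ states that rejects exactly the words $b^{j_1}a\cdots b^{j_t}a$ for which $j_1\cdots j_t$ is a successful run.
\end{enumerate}
\end{lemma}
\begin{pf}
Both automata have an initial state $\sigma$ and an accepting state $\top$, each with self-loops under all letters. They also have a state $c_i$ for every cell $i$, which is initial if $i\in X_0$.

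(i) We may assume that there are $O(r)$ nodes. Assign to the nodes $q$ distinct sets $\kappa(q)$ of equal cardinality, taken from a pool of $O(\log r)$ further states. The states in $\kappa(\text{start})$ are initial, and the pool states outside $\kappa(\text{final})$ are accepting. Let instruction $j$ lead from $q$ to $q'$. Under the letter $j$,
\begin{itemize}
\item $\sigma$ goes to all states of $\kappa(q')$ and to all $c_i$ with $i\in Y_j$;
\item $c_i$ goes to $c_{\pi(i)}$ if $\pi(i)$ is defined, and to $\top$ if $i\in Z_j$;
\item the pool states outside $\kappa(q)$ go to $\top$.
\end{itemize}
By induction, after a run ending in $(q,X)$ the active states are $\sigma$, those of $\kappa(q)$, and the $c_i$ with $i\in X$. The next letter activates $\top$ exactly if it is not enabled. This gives the claim. Listing $\sigma$, $c_N,\dots,c_1$, the pool, and $\top$ in this order shows that the automaton is a poNFA.

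(ii) The states, in order, are
\[
\sigma,\quad p_0,\dots,p_r,\quad c_N,\dots,c_1,\quad u_r,\dots,u_0,\quad h,\quad \top.
\]
The states $p_j$ count the letters $b$ since the last $a$. The state $u_l$ forbids the continuation $b^la$, and $h$ signals that the current node is not final. The transitions are as follows.
\begin{itemize}
\item $\sigma\xrightarrow{a}p_0$, $\;p_0\xrightarrow{a}\top$, $\;p_j\xrightarrow{b}p_{j+1}$ for $j<r$, and $p_r\xrightarrow{b}\top$.
\item $c_i\xrightarrow{b}c_i$, and $c_i\xrightarrow{a}c_{\pi(i)}$ if $\pi(i)$ is defined.
\item $u_l\xrightarrow{b}u_{l-1}$ for $l\ge1$, and $u_0\xrightarrow{a}\top$.
\item Let instruction $j$ have target $q'$. Under $a$, the state $p_j$ goes to all $c_i$ with $i\in Y_j$, to all $u_l$ such that instruction $l$ does not leave $q'$, and to $h$ if $q'$ is not final.
\item Every state with an $a$-transition to $c_i$ also has $a$-transitions to all $u_l$ with $i\in Z_l$.
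\end{itemize}
Further initial states are $p_0$, the $u_l$ for which instruction $l$ is not enabled initially, and $h$ if the start node is not final. The accepting states are $p_1,\dots,p_r$, $h$, and $\top$.

The states $p_j$ ensure that every word outside $\{ba,\dots,b^ra\}^*$ is accepted. Consider the encoding of a run ending in $(q,X)$. We claim that the active states after it are $\sigma$, $p_0$, the $c_i$ with $i\in X$, the $u_l$ for which instruction $l$ is not enabled, and $h$ if $q$ is not final. This holds for the empty run. If $b^ja$ is read next, where $j\in[r]$, then $\top$ is reached exactly if $u_j$ was active. Otherwise the old states $u_l$ and $h$ die out, and the last letter creates the active set claimed for the next configuration. The lemma follows.
\qed\end{pf}

To obtain exact memory from one-sided tests, we store blocks of bits as sets of equal cardinality, none of which contains another. Grouping bits in this way is a common device in tight reductions; see, e.g.,~\cite{Cyg16}.

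\begin{lemma}\label{lem:tm}
For every nondeterministic Turing machine $M$ and every $\eps>0$ there is a constant $w$ with the following property. Given $x$, $s$, and $m\ge(s+2)/w$, one can construct, in time polynomial in $|x|+m$, a shift program with at most $(1+\eps)wm$ cells and $O(1+|x|/m)$ instructions that has a successful run if and only if $M$ accepts $x$ with $s$ cells.
\end{lemma}
\begin{pf}
We first simulate $M$ by a machine that sweeps cyclically over \emph{fields} $0,\dots,m-1$. A field holds $w$ consecutive bits of the work tape, the positions of the heads and endmarkers among them, and possibly a mark. Its contents thus range over an alphabet $\Gamma$ of size $2^ww^{O(1)}$. A \emph{rule} $(q,\gamma,J,\gamma',q')$ applies in control state $q$ to a field with contents $\gamma$ whose number belongs to $J$. It writes $\gamma'$ and proceeds to the next field in state $q'$. The set $J$ is arbitrary.

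When the input head of $M$ is at position $jm+i$ with $0\le i<m$, the number $j$ is kept in the control state and field $i$ is marked. One step of $M$ takes two sweeps. The first sweep collects the scanned symbols. It learns that the input symbol is $y$ by a rule for marked fields in which $J$ is the set of those $i$ for which position $jm+i$ holds $y$. The second sweep rewrites bits and moves the heads and the mark. A move into the preceding field is guessed when that field is visited and is verified one step later. The sets $J$ also identify the first and the last field, so that $j$ can be updated when the mark wraps around. This needs $O(1)$ rules for each $j$, and so $O(1+|x|/m)$ in total. We may assume that there is one accepting state and, after splitting rules, that always $J=\{0\}$ or $0\notin J$.

Let $B$ be least with $\binom{B}{\lfloor B/2\rfloor}\ge|\Gamma|$. Then $B=w+O(\log w)$, and we choose $w$ so large that $B+1\le(1+\eps)w$. Give the symbols $\gamma\in\Gamma$ distinct sets $\code(\gamma)\subseteq[B]$ of cardinality $\lfloor B/2\rfloor$. On a ring of $(B+1)m$ cells, represent each field by a \emph{flag} cell followed by $B$ cells for the code of its contents. Only the flag of field $0$ is occupied.

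A rule $(q,\gamma,J,\gamma',q')$ becomes a path of $B+1$ instructions from $q$ to $q'$, executed with the head initially on a flag. The first instruction tests the offsets $-i(B+1)$ for all $i\notin J$. These tests succeed exactly if the number of the current field lies in $J$. It also tests the code cells of the current field outside $\code(\gamma)$. As all codes have the same cardinality, these tests succeed exactly if the field holds $\gamma$. The $B+1$ instructions rewrite the field cell by cell: they fill the flag if $J=\{0\}$, and they fill the cells of $\code(\gamma')$. The program therefore follows the sweeping machine exactly.
\qed\end{pf}

\begin{corollary}\label{cor:space}
Fix a nondeterministic Turing machine $M$ and $\eps>0$. Given $x$ and $s$, one can construct, in time polynomial in $|x|+s$, a poNFA with $(1+\eps)s+O(\log|x|)$ states and $O(|x|)$ letters, and a binary poNFA with $(1+\eps)s+O(\sqrt{|x|})$ states, each of which is non-universal if and only if $M$ accepts $x$ with $s$ cells.
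\end{corollary}
\begin{pf}
Apply Lemma~\ref{lem:tm} with $m=\lceil(s+2)/w\rceil$ and Lemma~\ref{lem:aut}(i). For the binary automaton, add $\lceil\sqrt{|x|}\rceil$ to $m$ and apply Lemma~\ref{lem:aut}(ii).
\qed\end{pf}

In particular, this contains the \PSpace-hardness of universality for binary poNFAs~\cite{KMT17}.

\subsection*{Computing the Next Subset in Place}

It remains to decide non-universality of an NFA with little more than $n$ bits. For this we must overwrite a set $S$ of states with $S\cdot a$, that is, multiply by a Boolean matrix in place. In-place computation, including matrix products over fields, is studied by Cook et al.~\cite{CGMPS25}. Over the Boolean semiring, we argue combinatorially. The sets $S$ and $S\cdot a$ describe one maximal independent set of a bipartite graph from its two sides. We pass from one description to the other through a long sequence of compressed descriptions, each very close to the previous one.

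The proof borrows several ideas. The degree reduction is a fingerprint argument in the style of Kleitman and Winston~\cite{KW82}. The case distinction by degrees is of the kind used to count maximal independent sets in triangle-free graphs; see Hujter and Tuza~\cite{HT93}. We also use enumerative coding~\cite{Cov73} and the colour reduction of Cole and Vishkin~\cite{CV86}.

\begin{lemma}\label{lem:inplace}
For every $\eps>0$ there is a deterministic Turing machine that, given read-only access to an NFA with $n$ states and size $z$ and to a letter $a$, replaces the characteristic vector of a set $S$ of states by that of $S\cdot a$. It uses $(1+\eps)n+O(\log z)$ cells, including those that hold the vector.
\end{lemma}
\begin{pf}
Let $G$ be the bipartite graph whose sides $L$ and $R$ are copies of the state set, with $u\in L$ adjacent to $v\in R$ if $v\in u\cdot a$. Adjacency can be tested with $O(\log z)$ bits. Write $\Nb(X)$ for the set of neighbours of $X$, and regard $S$ as a subset of $L$. Add to $S$, one at a time, all $u\in L$ with $\Nb(\{u\})\subseteq\Nb(S)$. This does not change $\Nb(S)=S\cdot a$. Now
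\[
I=S\cup(R\setminus\Nb(S))
\]
is a maximal independent set of $G$, and membership in $I$ can be tested from $S$ in logarithmic space. We hold $I\cap L$, and it suffices to produce $I\cap R$.

\medskip\noindent\emph{Storing strings.}
We store a string over at most three letters by its letter counts and its rank among the strings with the same counts. Suppose that the letters $y$ have costs $c(y)$ with
\begin{equation}\label{eq:kraft}
\sum_y2^{-c(y)}\le1.
\end{equation}
If the string has total cost $C$, then so do all strings with the same counts, and there are at most $2^C$ of them. Hence a string of length at most $\sqrt n$ occupies at most $C+O(\log n)$ bits, and this holds for all costs satisfying \eqref{eq:kraft} at once. It can be coded and decoded by enumeration with $O(\sqrt n)$ scratch bits. Several strings are stored one after another, each with its length. We cut each side of $G$ into $O(\sqrt n)$ \emph{groups} of at most $\sqrt n$ consecutive vertices.

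\medskip\noindent\emph{Reducing the degree.}
Let $D$ be a large constant. Start with $F=\emptyset$. While some vertex of $I$ has at least $D$ neighbours outside $\Nb(F)$, add it to $F$. Then $|F|\le2n/D$. Store the characteristic vector of $F$ as one string per group. With costs $\log D$ for members and $\log\frac{D}{D-1}$ for non-members, this takes $O(n\log D/D)+o(n)$ bits. We choose $D$ so that this is at most $\eps n/2+o(n)$.

Let $H$ be the subgraph induced by the vertices that lie outside $\Nb(F)$ and have fewer than $D$ neighbours outside $\Nb(F)$. Membership in $H$ can be tested from $F$. The graph $H$ has degree less than $D$ and contains $I$, so $I$ is a maximal independent set of $H$. From now on we work in $H$ and write $L$ and $R$ for its sides.

\medskip\noindent\emph{Colouring.}
We need a colouring of $H$ in which distinct vertices at distance at most four have different colours. Start with the vertex numbers as colours, and apply the following step twice. For each other vertex $v'$ within distance four of $v$, take the first position at which the old colours of $v$ and $v'$ differ, together with the bit of $v$ at that position. The set of these pairs is the new colour of $v$. The pair obtained from $v'$ contradicts the old colour of $v'$, so it does not belong to the new colour of $v'$. The step therefore preserves the required property, and it shortens colours from $k$ to $O(\log k)$ bits. We obtain $K=(\log\log n)^{O(1)}$ colours, computable with $O(\log n)$ bits and access to $H$.

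\medskip\noindent\emph{Operations.}
We describe $I$ by dismantling $H$. An \emph{operation} at a vertex $v$ of the remaining graph determines for some vertices whether they belong to $I$. It deletes these vertices, and also all neighbours of those found in $I$. The remaining part of $I$ is then still a maximal independent set of the remaining graph, since a remaining vertex has lost no neighbour in $I$.

A \emph{query} at $v$ records whether $v\in I$. A \emph{move} at $v$ depends on the degrees in the remaining graph. If $v$ is isolated, then $v\in I$, and it is deleted without a record. Otherwise the move has one of three types.
\begin{enumerate}[1.]
\item The degree of $v$ is one, or it is two and a neighbour has degree one. Take the first edge at $v$ that has an endpoint of degree one. Exactly one of its endpoints belongs to $I$. Record which.
\item The degree of $v$ is two, and its neighbours $y<y'$ both have degree at least two. Record the first of $v,y,y'$ that belongs to $I$; those before it are not in $I$.
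\item The degree of $v$ is at least three. Record whether $v\in I$.
\end{enumerate}
Every operation deletes $v$, and it inspects and deletes only vertices within distance two of $v$. Operations at vertices of the same colour therefore do not interact.

In the following table, an outcome is listed as $(i,j)$ if it deletes at least $i$ vertices on the side of $v$ and at least $j$ on the other side. We consider the \emph{one-sided} cost $i$ and the \emph{balanced} cost $(i+j)/2$.
\[
\begin{array}{llll}
 & \text{outcomes} & \sum2^{-i} & \sum2^{-(i+j)/2}\\\hline
\text{query} & (1,0),\ (1,0) & 1 & \\
\text{type 1} & (1,1),\ (1,1) & 1 & 1\\
\text{type 2} & (1,2),\ (2,1),\ (2,2) & 1 & 2^{-1/2}+1/4\\
\text{type 3} & (1,0),\ (1,3) & 1 & 2^{-1/2}+1/4
\end{array}
\]
Thus one-sided costs satisfy \eqref{eq:kraft} for all operations, and balanced costs satisfy it for all moves.

\medskip\noindent\emph{Schedules.}
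A \emph{pass} applies one kind of operation to those vertices of a given set that are still present. It proceeds in $K$ rounds, one for each colour. We use three families of \emph{schedules}, each consisting of two passes:
\begin{enumerate}[(I)]
\item moves on a set $A\subseteq L$, then queries on $L$;
\item moves on a set $A\subseteq R$, then moves on $L$;
\item moves on a set $A\subseteq R$, then queries on $R$.
\end{enumerate}
Each schedule deletes a whole side. The vertices left over are isolated, and so belong to $I$. Hence the records of a schedule determine $I$.

Every vertex is deleted at most once. The total one-sided cost of the records is therefore at most $|L|$ in (I) and at most $|R|$ in (III). In (II), the total balanced cost is at most $(|L|+|R|)/2$. For each group, each colour, and each of the four rows of the table, we store the corresponding records as one string, ordered by vertex number. There are $O(K\sqrt n)$ strings, so the records of any schedule occupy at most $n+o(n)$ bits.

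Membership in $I$ can be read off the stored strings in small space. Whether a vertex is present after a given round depends on two things: the vertices within distance four that were present before the round, and the record of at most one nearby operation. All records of a string come from the same round. To locate a record in its string, we count the earlier vertices of the same group that receive the same type of operation in this round. This again depends only on the vertices present before the round. We thus have a recursion of depth $O(K)$ with $O(\log n)$ bits per level. The scratch space for decoding a string or testing adjacency is needed only for individual lookups and is reused. The operation that deletes a vertex tells whether it is in $I$. Conversely, given a membership test for $I$, the same recursion computes the records of any schedule.

\medskip\noindent\emph{Changing the schedule.}
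Suppose that two schedules of the same family differ by one vertex $v$ of $A$. By induction on $t$, their remaining graphs after $t$ rounds differ only within distance $4t$ of $v$. Their records therefore differ at only $D^{O(K)}=n^{o(1)}$ vertices, and only $n^{o(1)}$ strings differ. Using the stored strings to test membership in $I$, the machine computes the strings of the new schedule one by one and keeps those that differ in scratch space. It then installs them. This takes $n^{1/2+o(1)}$ additional bits.

Now let $A$ grow from $\emptyset$ to $L$ in (I), then grow from $\emptyset$ to $R$ in (II), and then shrink from $R$ to $\emptyset$ in (III). We keep $A$ an initial segment of its side, so that it is described by one number. At the first change of family, both schedules record just the moves on $L$. At the second, both record just the moves on $R$. No conversion is needed at these points. The first schedule records the characteristic vector of $I\cap L$, and the last one records that of $I\cap R$. We convert between such a vector and its strings group by group, with $o(n)$ additional bits. Finally, $S\cdot a$ consists of the vertices on the right side of $G$ that are not in $I$.

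At all times, the machine uses at most $n+\eps n/2+o(n)+O(\log z)$ cells.
\qed\end{pf}

\begin{pf}[of Theorem~\ref{thm:red}]
A nondeterministic machine starts with the set $S$ of initial states of $\A$. It repeatedly guesses a letter $a$ and replaces $S$ by $S\cdot a$, and it accepts when $S$ contains no accepting state. By Lemma~\ref{lem:inplace}, it needs $(1+\eps)n+O(\log z)$ cells. Apply Corollary~\ref{cor:space} to this machine and the description of $\A$, and rescale $\eps$.
\qed\end{pf}

\begin{corollary}\label{cor:exp}
Let $0<c<c'$. If universality of poNFAs is decidable in time $2^{cn}z^{O(1)}$, then universality of NFAs is decidable in time $2^{c'n}z^{O(1)}$. If the assumption holds only for binary poNFAs, then the conclusion holds for every class of NFAs with $z=o(n^2)$.
\end{corollary}

Unless SETH fails, the coefficient of $n$ in Theorem~\ref{thm:red}(i) cannot be lowered below one, since the subset construction would then contradict Theorem~\ref{thm:seth} below. The square root in part (ii) is also necessary.

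\begin{theorem}
Let $c,\delta>0$. Unless $\coNP\subseteq\NPpoly$, no polynomial-time reduction that preserves universality and non-universality maps NFAs with $n$ states and size $z$ to binary NFAs with $O(n^c+z^{1/2-\delta})$ states.
\end{theorem}
\begin{pf}
A $d$-CNF with $v$ variables can be written with $O(v^d\log v)$ bits, and its satisfiability can be decided nondeterministically with $v+O(\log v)$ cells. Corollary~\ref{cor:space} turns it into a poNFA with $O(v)$ states and size $O(v^{d+3})$. The assumed reduction yields a binary NFA whose transition matrices have $O(v^{2c}+v^{(d+3)(1-2\delta)})$ bits. For large $d$ this is $O(v^{d-1})$, and Lemma~\ref{lem:dvm} applies.
\qed\end{pf}

\section{Deciding Universality of Binary ptNFAs}

The state $\sigma$ in Lemma~\ref{lem:aut} has a nondeterministic self-loop. Without such loops, universality over two letters is in \coNP~\cite{KMT17}. Nevertheless, the subset construction remains optimal.

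\begin{theorem}\label{thm:seth}
Unless SETH fails, there is no $\delta>0$ such that universality of binary ptNFAs with $n$ states is decidable in time $O(2^{(1-\delta)n})$.
\end{theorem}

The theorem extends to every larger alphabet, since a further letter can lead from all states to $\top$. Following~\cite{KMT17}, we replace the offending self-loop by a clock. Our clock needs a state for every step. We therefore have to verify a formula with $v$ variables in only $\eps v$ steps, which is fewer than the number of its clauses.

A \emph{timetable} of length $T$ is a sequence $E_1,\dots,E_T$ of sets of instructions. A run \emph{follows} it if it has exactly $T$ steps and its $t$-th instruction belongs to $E_t$ for all $t$.

\begin{lemma}\label{lem:pt}
From a shift program with $N$ cells and $r\ge2$ instructions and a timetable of length $T\ge1$, one can construct in polynomial time a binary ptNFA with $N+3r+2T+5$ states that is non-universal if and only if some successful run follows the timetable.
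\end{lemma}
\begin{pf}
In the automaton of Lemma~\ref{lem:aut}(ii), replace $\sigma$ by states $\sigma_0,\dots,\sigma_T$, each with a self-loop under $b$. The state $\sigma_0$ is initial, and $\sigma_0,\dots,\sigma_{T-1}$ are accepting. For $t<T$, the letter $a$ leads from $\sigma_t$ to $\sigma_{t+1}$ and to $p_0$. If $t+2\le T$, it also leads to all $u_l$ with $l\in[r]\setminus E_{t+2}$. Add the transition $\sigma_T\xrightarrow{a}\top$, and make all $u_l$ with $l\in[r]\setminus E_1$ initial. By the same induction as before, the rejected words are the encodings of the successful runs that follow the timetable. In particular, every word with a factor $b^{r+1}$ or with more than $T$ letters $a$ is accepted.

To make the automaton complete, insert non-accepting states $e_1,\dots,e_r,f_1,\dots,f_T$ just before $\top$. They form two chains
\[
e_1\xrightarrow{b}\cdots\xrightarrow{b}e_r\xrightarrow{b}\top
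\qquad\text{and}\qquad
f_1\xrightarrow{a}\cdots\xrightarrow{a}f_T\xrightarrow{a}\top,
\]
and every $f_t$ has a self-loop under $b$. Every state without a $b$-transition gets one to $e_1$, and every state without an $a$-transition gets one to $f_1$. A path that reaches $\top$ through the new states reads a factor $b^{r+1}$ or more than $T$ letters $a$. The language is therefore unchanged.

Every state now has exactly one $b$-successor, and only $\top$ has a self-loop under $a$. Hence the automaton is a complete rpoNFA, and confluence is trivial for the pair of letters $b,b$. For the other pairs it holds because a long word in $a^*$ leads from every state to $\top$.
\qed\end{pf}

\begin{lemma}\label{lem:sat}
Fix $d$, $C$, and $\eps>0$. Given a $d$-CNF $\varphi$ with $v$ variables and at most $Cv$ clauses, one can construct in polynomial time a shift program and a timetable with $N+3r+2T\le(1+\eps)v+O(1)$ such that $\varphi$ is satisfiable if and only if some successful run follows the timetable.
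\end{lemma}
\begin{pf}
We use two constants $w$ and $g$, to be chosen at the end; the terms $O(1)$ may depend on them. By repeating literals, we assume that every clause has exactly $d$ literals.

Split the clauses into $g^2$ \emph{batches}, indexed by the pairs $(i,i')\in[g]^2$, of at most $p=\lceil Cv/g^2\rceil$ clauses each. Put two variables into the same \emph{class} if they occur in the same batches. There are at most $2^{g^2}$ classes. Cut each class into \emph{blocks} of $w$ variables, padding the last block with dummy variables. Number the blocks $0,\dots,m-1$ class by class, so that $m=v/w+O(1)$. The variables of a batch then occupy at most
\[
\Lambda=\lceil dp/w\rceil+2^{g^2}
\]
blocks, and these form $O(1)$ intervals. We list them in increasing order. We also split the clauses of each batch into $\Lambda$ \emph{packets} of at most $w$ clauses.

\medskip\noindent\emph{Cells.}
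The cells form rectangular arrays with columns numbered from $0$. The map $\pi$ moves each cell to the preceding column of its row and is undefined on column $0$. All cells are initially empty.

Let $B$ be least with $\binom{2B}{B}\ge2^w$, so that $2B=w+O(\log w)$. The \emph{memory} is an array with $2m$ columns and $B$ rows. Every instruction below comes in one variant for each set $U$ of rows. This variant additionally tests column $0$ of the memory outside $U$ and fills column $2m-1$ inside $U$. Thus the memory rotates by one column per step. No occupied cell is lost in the rotation, and none is gained if $U$ is the set of occupied rows of column $0$. After $t$ steps, block $k$ \emph{resides} in the columns $2k-t$ and $2k-t+1$, taken modulo $2m$. The values $\gamma\in\{0,1\}^w$ of a block get distinct sets $\code(\gamma)$, each consisting of $B$ of the $2B$ cells in two adjacent columns.

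In addition, there are $g$ \emph{checking areas}, each with $3\Lambda$ columns and with rows indexed by $[w]\times[d]$.

\medskip\noindent\emph{Instructions.}
There is a main node, which is the start and the final node, and one node for each $\gamma\in\{0,1\}^w$.
\begin{itemize}
\item $\mathsf{read}(o,\gamma)$ leads from the main node to $\gamma$. In the memory columns $o$ and $o+1$, it tests the cells outside $\code(\gamma)$. It fills the cells of $\code(\gamma)$ at their rotated positions.
\item $\mathsf{write}(i,y,\gamma)$, for $i\in[g]$ and $y\in[\Lambda]$, leads from $\gamma$ to the main node. For \emph{every} $i'\in[g]$, it considers the literals of batch $(i,i')$ whose variable lies in the $y$-th block of that batch and which are false under $\gamma$. If such a literal is the $k$-th literal of the $c$-th clause of packet $\chi\in[\Lambda]$, it fills the cell in row $(c,k)$ and column $2\Lambda+\chi-1-2y$ of area $i'$.
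\item $\mathsf{check}(i',f)$, for $i'\in[g]$ and $f\colon[w]\to[d]$, is a loop at the main node. It tests the rows $(c,f(c))$, $c\in[w]$, in column $0$ of area $i'$.
\item $\mathsf{wait}$ is a loop at the main node that only rotates the memory.
\end{itemize}

The timetable devotes $3\Lambda$ consecutive steps to each batch $(i,i')$. For $y\in[\Lambda]$, step $2y-1$ of the batch must be $\mathsf{read}(o,\cdot)$, where $o$ is the first of the two columns in which the $y$-th block of the batch then resides. Step $2y$ must be $\mathsf{write}(i,y,\cdot)$. If the batch has fewer than $y$ blocks, both steps must be $\mathsf{wait}$. The last $\Lambda$ steps must be $\mathsf{check}(i',\cdot)$. The parameters $\gamma$, $f$, and $U$ are left free.

While an interval of blocks is read, $o$ does not change, because the memory rotates by one block in two steps. Hence only $O(1)$ values of $o$ occur, and we include $\mathsf{read}$ instructions only for these.

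\medskip\noindent\emph{Correctness.}
A cell filled in step $2y$ of a batch for packet $\chi$ lies in column $0$ just before step $2\Lambda+\chi$, and it disappears in that step. The checking areas are therefore empty between batches. Moreover, step $2\Lambda+\chi$ of batch $(i,i')$ can be executed exactly if $f$ selects, in every clause of packet $\chi$, a literal that is true under the values $\gamma$ read in this batch.

After a block has been read with value $\gamma$, the cells of $\code(\gamma)$ in its columns stay occupied. As no code contains another, all later reads of this block use the same value. So the reads of a run that follows the timetable define an assignment, and this assignment satisfies $\varphi$. Conversely, given a satisfying assignment, read its values, select true literals, and always let $U$ be the set of occupied rows. This is a successful run that follows the timetable.

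\medskip\noindent\emph{Size.}
We have $\Lambda=dCv/(g^2w)+O(1)$. Up to additive constants,
\[
N=\frac{2B}{w}\,v+\frac{3d^2C}{g}\,v,\qquad
r=\frac{2^{w+B}dC}{gw}\,v,\qquad
T=\frac{3dC}{w}\,v.
\]
First choose $w$ so that $2B/w+6dC/w\le1+\eps/2$. Then choose $g$ so that the two remaining terms of $N+3r+2T$ sum to at most $\eps v/2$.
\qed\end{pf}

\begin{pf}[of Theorem~\ref{thm:seth}]
Suppose that such an algorithm exists for some $\delta<1$, and let $\eps=\eta=\delta/3$. For any $d$, Lemmas~\ref{lem:sparse}, \ref{lem:sat}, and~\ref{lem:pt} reduce satisfiability of a $d$-CNF with $v$ variables to $2^{\eta v}$ universality tests for binary ptNFAs with $(1+\eps)v+O(1)$ states. The total time is $2^{(\eta+(1-\delta)(1+\eps))v}v^{O(1)}\le2^{(1-\delta/3)v}v^{O(1)}$. Since $\delta$ does not depend on $d$, SETH fails.
\qed\end{pf}

The deterministic self-loops cannot be dispensed with. If a binary poNFA has no self-loops except on an accepting sink, then the words of length $t\le n$ reach only $O(\min(2^t,2^{n-t}))$ subsets, and universality is decidable in time $2^{n/2}n^{O(1)}$; compare~\cite{SY97}.

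\section{Shortest Rejected Words}

A non-universal NFA with $n$ states rejects a word of length less than $2^n$. Binary poNFAs attain this bound up to a constant factor.

\begin{theorem}\label{thm:word}
There is a constant $c>0$ such that, for all sufficiently large $n$, some non-universal binary poNFA with $n$ states accepts every word of length less than $c\,2^n$.
\end{theorem}

Like Ryzhikov~\cite{Ryz24}, we implement a counter that can decrease only slowly. The difficulty is to locate its lowest digit on a rotating ring while giving up only $\log N+O(1)$ cells. We mark the place by a run of empty cells, and let the counter skip all values that contain such a run.

\begin{pf}
By Lemma~\ref{lem:aut}(ii), it suffices to construct, for all large $N$, a program on a ring of $N$ cells with a constant number of instructions whose shortest successful run has length $\Omega(2^N)$.

Let $\ell=\lceil\log N\rceil+1$ and $M=N-\ell-3$. We number the positions on the ring by integers modulo $N$, increasing in the direction in which the head moves. Initially the cells $0,\dots,M+1$ are occupied, and the other $\ell+1$ cells are empty. A \emph{gap} is a set of $\ell+1$ consecutive empty cells. We call the initial gap $\{-\ell-1,\dots,-1\}$ the \emph{marker}, and the cells $1,\dots,M$ the \emph{data cells}.

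The head treats its cell in one of four ways. The actions $\mathsf{skip}$ and $\mathsf{set}$ test the cell, whereas $\mathsf{keep}$ and $\mathsf{erase}$ do not. The actions $\mathsf{set}$ and $\mathsf{keep}$ fill the cell, whereas $\mathsf{skip}$ and $\mathsf{erase}$ leave it empty. The start node has loops $\mathsf{skip}$ and $\mathsf{keep}$. From this node, the program can also call two procedures, both of which return to it.
\begin{itemize}
\item \emph{Spread} performs a sequence of actions in $\mathsf{set}^+\,\mathsf{erase}$. Its first step also tests the $\ell$ cells beginning at the head. In exactly two of its steps, chosen freely, it also fills the cell $\ell$ positions ahead.
\item \emph{Decrement} performs a sequence in $\mathsf{skip}^+\,\mathsf{keep}\,\mathsf{set}^*\,\mathsf{erase}$. Its first step also tests the $\ell+1$ cells beginning just before the head. In exactly three of its steps, it also fills the cell $\ell$ positions ahead.
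\end{itemize}
One more instruction leads from the start node to the final node. It tests the $\ell+1$ cells beginning at the head, and the cell two positions before the head. The number of instructions does not depend on $N$.

\medskip\noindent\emph{No new gaps arise.}
Suppose that a procedure erases position $k$. Afterwards, cell $k-1$ is occupied. The procedure fills two or three positions ahead of the head, all at most $k+\ell$. Each of them that is at most $k$ is later visited while occupied, which requires an action without a test. There is one such action fewer than there are positions. Hence some cell among $k+1,\dots,k+\ell$ is occupied at the end, and $k$ lies in no gap. Since only $\mathsf{erase}$ empties an occupied cell, every gap present after the procedure was present before it.

The last instruction of a successful run needs a gap. Therefore, whenever such a run is at the start node, the marker is a gap and is the only one. In particular, the cells $0$ and $M+1$ are occupied at these times, and cell $M$ is empty just before the last instruction.

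\medskip\noindent\emph{Successful runs are long.}
Let $\beta=2(1-2^{-\ell})$. Bernoulli's inequality gives $(1-2^{-\ell})^\ell\ge1/2$, that is, $2-\beta\ge\beta^{-\ell}$. This is equivalent to $\sum_{j=1}^{\ell}\beta^{-j}\ge1$. Let $\Phi$ be the sum of $\beta^{k-1}$ over the occupied data cells $k$. In a successful run, $\Phi$ can drop only if a procedure erases a data cell $k$ that was occupied when it was called.

If the procedure is Spread, then its first test shows that it started at least $\ell$ positions before $k$. So it has filled the cells $k-\ell,\dots,k-1$, which were empty. These are data cells, because cell $0$ is occupied. Hence $\Phi$ does not drop.

If the procedure is Decrement, then it started at position $-\ell$, since the marker is the only gap. Its $\mathsf{keep}$ cannot come after position $0$, which is occupied. It cannot come before position $0$ either, since that would destroy the marker. So the procedure has filled the empty cells $1,\dots,k-1$, and $\Phi$ drops by at most $\beta^{k-1}-\sum_{j=0}^{k-2}\beta^j\le1$.

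All data cells are occupied at the beginning, and cell $M$ is empty at the end. Since $2N\le2^\ell<4N$, the number of calls of Decrement is at least
\[
\beta^{M-1}\ge2^{M-1}(1-M2^{-\ell})\ge2^{M-2}>2^{N-7}/N.
\]
All these calls start at the same position, so they are at least $N$ steps apart. The run thus has more than $2^{N-7}-N$ steps.

\medskip\noindent\emph{A successful run exists.}
We maintain that the marker is the only gap. Between calls, the head travels without changing the ring, using $\mathsf{keep}$ on occupied cells and $\mathsf{skip}$ on empty ones. While cell $M$ is occupied, let $k$ be the least occupied data cell whose next occupied cell $k'$ satisfies $k'\le k+\ell$. It exists, since $M$ qualifies.

If $k$ is the least occupied data cell, call Decrement at position $-\ell$ to erase $k$, and let the cells filled ahead be $0$, $k$, and $k'$. Otherwise, the $\ell$ cells before $k$ are empty data cells, by the minimality of $k$. Call Spread at position $k-\ell$ to erase $k$, and let the cells filled ahead be $k$ and $k'$. In both cases the marker is untouched, cell $k$ becomes empty, and only data cells below $k$ become occupied. The sum of $2^k$ over the occupied data cells therefore decreases, so cell $M$ eventually becomes empty. The last instruction is then enabled at position $M+2$.
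\qed\end{pf}

\section{Inclusion and Equivalence}

Universality is inclusion of, and equivalence with, a one-state ptNFA. The lower bound of Theorem~\ref{thm:seth} therefore holds for inclusion and equivalence of binary ptNFAs. Our reduction also extends to these problems.

\begin{corollary}
For every $\eps>0$, the question whether $L(\A)\subseteq L(\B)$, for NFAs of total size $z$ where $\B$ has $n$ states, reduces in polynomial time to universality of a poNFA with $(1+\eps)n+O(\log z)$ states, and of a binary poNFA with $(1+\eps)n+O(\sqrt z)$ states. The same holds for the question whether $L(\A)=L(\B)$ if both automata have at most $n$ states.
\end{corollary}
\begin{pf}
Let the machine in the proof of Theorem~\ref{thm:red} maintain the active set of $\B$ and guess a path of $\A$, which takes $O(\log z)$ further bits. For equivalence, it first guesses which of the two inclusions fails.
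\qed\end{pf}

\section{Conclusion}

A partial order on the states saves nothing in the exponent of the universality problem. For arbitrary alphabets, this holds unconditionally, by a reduction that almost preserves the number of states. Under SETH, it holds for all three classes considered here, poNFAs, rpoNFAs, and ptNFAs, over every alphabet with at least two letters.

Two questions remain open. For dense NFAs over a fixed alphabet, the term $O(\sqrt z)$ in Theorem~\ref{thm:red}(ii) is linear in $n$. So we have not shown, without SETH, that binary poNFAs have the same exponent as all binary NFAs. We also do not know whether Corollary~\ref{cor:exp} remains true with rpoNFAs in place of poNFAs.

\end{document}
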